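# Optimal low-rank matrix recovery in any basis and leveraged matrix completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the problem of reconstructing a low-rank matrix from randomly chosen linear measurements, we determine the sample size needed by nuclear norm minimization up to an absolute constant. A $d\times d$ matrix of rank $r$ and coherence $\nu$ is recovered from $O(\nu rd\log d)$ uniformly sampled coefficients in any orthonormal basis. Every matrix of rank $r$, however coherent, is recovered from $O(rd\log d)$ entries sampled according to its leverage scores. In both settings the known bounds contained $\log^2 d$, and one logarithm is necessary for every method. We also obtain the rate $rd\log d$ for an arbitrary matrix in an arbitrary Parseval frame, and we treat anisotropic measurements. The proofs use a roughly controlled pilot that is de-biased on an independent subsample, together with an average over all sample splits.

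## 1 Introduction

### 1.1 Statement of the problem

Let $M\in\mathbb C^{n_1\times n_2}$ be an unknown matrix of rank $r\ge1$, and set $n=n_1+n_2$. We observe the pairs $(X_\ell,Y_\ell)$, where
$$Y_\ell=\langle X_\ell,M\rangle,\qquad \ell=1,\dots,m,\tag{1}$$
and $\langle A,B\rangle=\operatorname{tr}(A^*B)$. The $X_\ell$ are independent copies of a random matrix $X$. Except in Section 5, $X$ is *isotropic*:
$$\mathbf E\,\langle X,Z\rangle X=Z\qquad\text{for all }Z\in\mathbb C^{n_1\times n_2}.\tag{2}$$
In particular, $\mathbf EXX^*=n_2I$, $\mathbf EX^*X=n_1I$ and $\mathbf E\|X\|_F^2=n_1n_2$.

The main example comes from a *Parseval frame*, that is, a finite family of non-zero matrices $W_a$ with $\sum_a\langle W_a,Z\rangle W_a=Z$ for all $Z$. If $a$ is drawn with probability $\pi_a>0$, then $X=W_a/\sqrt{\pi_a}$ is isotropic. Every orthonormal basis is such a frame, and the basis $(e_ie_j^*)$ gives matrix completion.

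We study the convex program
$$\min\big\{\|B\|_*:\ \langle X_\ell,B\rangle=Y_\ell,\ \ell=1,\dots,m\big\}.\tag{3}$$
*Exact recovery* means that $M$ is its only solution. Uniqueness among complex matrices implies uniqueness among real or Hermitian ones, so these cases are included. Our goal is to find the smallest order of $m$ for which exact recovery holds with probability at least $1-\delta$.

**Notation.** We write $\|\cdot\|_*$ and $\|\cdot\|_F$ for the nuclear and Frobenius norms. The symbol $\|\cdot\|$ denotes the spectral norm of a matrix, the Euclidean norm of a vector, or the modulus of a scalar. For a random element $\xi$, put $[\xi]_q=(\mathbf E\|\xi\|^q)^{1/q}$. Let $M=U\Sigma V^*$ be the compact singular value decomposition, and set
$$S=UV^*,\quad P_U=UU^*,\quad P_V=VV^*,\quad P^\perp Z=(I-P_U)Z(I-P_V),\quad P=\mathrm{Id}-P^\perp .$$
The operator $P$ is an orthogonal projection. Its range $T$ contains $S$ and has dimension $r(n-r)$. Throughout, $\delta\in(0,1)$ and
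$$L=\lceil\log(8n/\delta)\rceil .$$

### 1.2 Related literature

We restrict the discussion to exact recovery by (3), and take $n_1=n_2=d$. Three sampling schemes are relevant.

- **Uniformly sampled entries.** Assume that $\|P_Ue_i\|^2$ and $\|P_Ve_j\|^2$ are at most $\mu r/d$. The problem was introduced in [1], and [2] showed that order $\mu rd\log d$ observations are necessary. After [3, 4], Chen [5] obtained the upper bound $\mu rd\log^2d$ under this assumption alone. Ding and Chen [6] reduced it to $\mu rd\log(2\mu r)\log d$. Very recently, Hariri [7] and Yan et al. [8] reached the optimal order $\mu rd\log d$.

- **Uniformly sampled coefficients in any orthonormal basis.** Gross [3] proved that $O(\nu rd\log^2d)$ coefficients suffice when
$$\max_a\|PW_a\|_F^2\le\frac{2\nu r}{d},\qquad\max_a|\langle W_a,S\rangle|^2\le\frac{\nu r}{d^2}.\tag{4}$$
He removed one logarithm for bases of Fourier type, which satisfy $\max_a\|W_a\|^2\le\nu/d$. Under (4), the second logarithm remained. Non-orthogonal bases are studied in [9]. For sparse vectors, a bound with one logarithm is known for general bounded isotropic measurements [10].

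- **Entries sampled by leverage.** Chen, Bhojanapalli, Sanghavi and Ward [11] proved that any matrix of rank $r$ is recovered from $O(rd\log^2d)$ entries, if entry $(i,j)$ is sampled at a rate proportional to $\|P_Ue_i\|^2+\|P_Ve_j\|^2$. The later bounds in [12, 13] also contain $\log^2d$. Whether sampling based on leverage can attain $O(rd\log d)$ is listed as an open problem in [14].

| Setting | Earlier upper bound | This paper | Lower bound |
|---|---|---|---|
| Entries, uniform sampling | $\mu rd\log d$ [7, 8] | $\mu rd\log d$ | $\mu rd\log d$ |
| Any basis, uniform sampling, (4) | $\nu rd\log^2d$ [3] | $\nu rd\log d$ | $\nu rd\log d$ |
| Any matrix, leverage sampling | $rd\log^2d$ [11] | $rd\log d$ | $rd\log d$ |

*Table 1. Orders of the sample size for exact recovery. The lower bounds are worst-case bounds over each setting.*

The guarantees announced in [7, 8] concern the first line. As far as we know, the gaps in the other two lines have remained open.

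### 1.3 Contributions

We close both gaps, with the following results.

- For every isotropic $X$, exact recovery holds once $m\ge C_0KL$, where $C_0$ is an absolute constant and $K$ is any number such that, almost surely,
$$\|PX\|_F^2\le K,\qquad n|\langle X,S\rangle|^2\le K,\qquad\|X\|^2\le nK.\tag{5}$$
This order cannot be improved. It gives the second line of Table 1. It also shows that any matrix can be recovered from $O(rnL)$ suitably sampled coefficients in any Parseval frame.
- For entries, the middle condition in (5) is not needed, even under non-uniform sampling. This gives the third line of Table 1, which contains the first. For general bases, we show that this condition cannot be dropped.
- The bound with one logarithm extends to anisotropic measurements.

Our argument has a parallel in the two-step scheme that Ndaoud and Tsybakov [15] developed for support recovery. They compute a pilot $\hat\beta$ on one subsample and de-bias it on another, with statistics of the type $\hat\beta+n^{-1}X^\top(Y-X\hat\beta)$. The error of the pilot then enters only through a conditional variance. The pilot therefore needs to be accurate only on average, and uniformity over coordinates is paid for once, in the last step. They mention aggregation as a substitute for splitting, but do not analyze it.

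We seek a similar saving in the dual of (3). For a non-empty set $B\subset\{1,\dots,m\}$, define
$$R_BZ=\frac1{|B|}\sum_{\ell\in B}\langle X_\ell,Z\rangle X_\ell .$$
Given disjoint non-empty blocks $B_1,\dots,B_k$, put $\Lambda_0=0$ and de-bias repeatedly:
$$\Lambda_t=\Lambda_{t-1}+R_{B_t}(S-P\Lambda_{t-1}),\qquad t=1,\dots,k.\tag{6}$$
Let $Z_t=S-P\Lambda_t\in T$ and $D_t=(\mathrm{Id}-R_{B_t})Z_{t-1}$. Then
$$Z_0=S,\qquad Z_t=PD_t,\qquad P^\perp\Lambda_k=-\sum_{t=1}^kP^\perp D_t.\tag{7}$$

For a fixed split, (6) is the golfing scheme of Gross [3]. Its usual analysis requires uniform accuracy in each of about $L$ steps, and this produces the second logarithm. We instead treat the first $k-1$ steps as a pilot, for which we bound only moments of individual coefficients. The dimension is paid for at step $k$. We then average over splits, which lets each term in (7) be analyzed as the last step of its own split. Our certificate is built from
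$$\bar\Lambda=\text{the average of }\Lambda_L\text{ over all sequences of }L\text{ distinct one-point blocks}.\tag{8}$$
This matrix appears only in the proof and is never computed.

Averaging over permutations is Hoeffding's device [16], and related $U$-statistics are used for bias correction in [17]. The use of lower moments for terms of higher order goes back to [2]. The weights in Section 4 are those of [11]. We do not use the results of [7, 8], and we claim no novelty for the case they cover.

Section 2 gives a general recovery criterion. Section 3 derives matching necessary and sufficient conditions under (5). Section 4 deals with leverage sampling, and Section 5 with anisotropic measurements.

## 2 Non-asymptotic bounds on the aggregated certificate

For $k\le m$, let $\bar D_k$ be the average of $D_k$ over all sequences of $k$ distinct one-point blocks. The first lemma shows that the sizes of the blocks play no role after averaging.

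**Lemma 2.1.** *Let $m\ge L$. The matrix $\bar\Lambda$ lies in the span of $X_1,\dots,X_m$, and*
$$P\bar\Lambda=S-P\bar D_L,\qquad P^\perp\bar\Lambda=-\sum_{k=1}^LP^\perp\bar D_k.\tag{9}$$
*For any $q\ge1$ and any fixed disjoint non-empty blocks $B_1,\dots,B_k$,*
$$[\bar D_k]_q\le[D_k(B_1,\dots,B_k)]_q.\tag{10}$$

*Proof.* Every $\Lambda_L$ lies in the span. The first $k$ terms of a uniformly chosen sequence of $L$ distinct indices form a uniformly chosen sequence of $k$ distinct indices. Averaging (7) therefore gives (9).

Next,
$$D_k(B_1,\dots,B_k)=(\mathrm{Id}-R_{B_k})P(\mathrm{Id}-R_{B_{k-1}})\cdots P(\mathrm{Id}-R_{B_1})S,$$
and $\mathrm{Id}-R_B$ is the average of $\mathrm{Id}-R_{\{\ell\}}$ over $\ell\in B$. So $D_k(B_1,\dots,B_k)$ is the average of $D_k(\{\ell_1\},\dots,\{\ell_k\})$ over $B_1\times\dots\times B_k$. Each such tuple has distinct entries. Summing over the permutations $\tau$ of $\{1,\dots,m\}$, we obtain
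$$\bar D_k=\frac1{m!}\sum_\tau D_k(\tau B_1,\dots,\tau B_k).$$
All the summands have the same distribution, and Minkowski's inequality gives (10). ∎

We need two known moment inequalities.

**Lemma 2.2.** *There is an absolute constant $C_*\ge1$ with the following property. Let $q\ge2$, let $\xi_1,\dots,\xi_b$ be independent copies of $\xi$ with $[\xi]_q<\infty$, and put $\Delta=b^{-1}\sum_\ell(\xi_\ell-\mathbf E\xi)$.*

*(a) If $\xi$ takes values in a Euclidean space, then*
$$[\Delta]_q\le C_*\Big(\sqrt{q/b}\,[\xi]_2+q\,b^{1/q-1}[\xi]_q\Big).$$

*(b) If $\xi$ takes values in $\mathbb C^{n_1\times n_2}$ and $q\le2L$, then, with $\sigma^2=\max(\|\mathbf E\xi\xi^*\|,\|\mathbf E\xi^*\xi\|)$,*
$$[\Delta]_q\le C_*\Big(\sqrt{L/b}\,\sigma+L\,b^{1/q-1}[\xi]_q\Big).$$

Part (a) follows from [18, Theorem 4.1]. Part (b) follows from [19, Theorem A.1] by symmetrization and Hermitian dilation. In both, we have bounded $[\max_\ell\|\xi_\ell\|]_q$ by $b^{1/q}[\xi]_q$.

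We fix the absolute constants
$$\gamma=e^{-6},\qquad\varepsilon=\frac{\gamma}{3C_*},\qquad C_0=\frac4{\varepsilon^2}.$$
The accuracy of the pilot will be measured against an envelope $f$.

**Assumption 2.1.** *The matrix $X$ is isotropic and takes its values in a set $\mathcal X$. There are a number $K$ and a measurable function $f:\mathcal X\to(0,\infty)$ such that, for all $x,x'\in\mathcal X$,*

- *(A1) $\|Px\|_F^2\le K$ and $|\langle x,S\rangle|\le f(x)$;*
- *(A2) $|\langle x,Px'\rangle|f(x')\le Kf(x)$ and $\mathbf E|\langle x,PX\rangle|^2f(X)^2\le Kf(x)^2$;*
- *(A3) $f(x)\|x\|\le K$ and $\mathbf Ef(X)^2\|X\|^2\le Kn^2$.*

Note that $K\ge\mathbf E\|PX\|_F^2=\dim T\ge1$. Suppose that $m\ge C_0KL$. For each $k\in\{1,\dots,L\}$, the *$k$-th split* consists of $k$ fixed disjoint blocks of size $b$, and we study it through moments of order $q$, where
$$b=\lfloor m/k\rfloor,\qquad q=2L/k\in[2,2L].$$
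Since $b\ge m/(2k)$, we have
$$\frac{qK}b\le\varepsilon^2,\qquad q\Big(\frac Kb\Big)^{1-1/q}\le q^{1/q}\varepsilon^{2-2/q}\le2\varepsilon,\qquad n^{1/q}\le e^{k/2}.\tag{11}$$
From now on, $Z_t$ and $D_t$ refer to the $k$-th split. The matrix $X$ is independent of the sample, and $\mathbf E_X$ denotes expectation over $X$ alone.

**Proposition 2.1.** *Let Assumption 2.1 hold, and let $m\ge C_0KL$ and $k\le L$. Then*
$$[\langle x,Z_t\rangle]_q\le\gamma^tf(x)\qquad\text{for all }x\in\mathcal X\text{ and }0\le t\le k.$$

*Proof.* The case $t=0$ is part of (A1). Assume the bound for $t-1$, fix $x$, and set $\xi=\langle x,PX\rangle\langle X,Z_{t-1}\rangle$. The block $B_t$ is independent of $Z_{t-1}$. By (2), conditionally on $Z_{t-1}$, the variable $-\langle x,Z_t\rangle$ is a centered average of $b$ independent copies of $\xi$. We apply Lemma 2.2(a) conditionally and then take the $L_q$ norm over $Z_{t-1}$:
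$$[\langle x,Z_t\rangle]_q\le C_*\Big(\sqrt{q/b}\,\big[\mathbf E_X\|\xi\|^2\big]_{q/2}^{1/2}+q\,b^{1/q-1}[\xi]_q\Big).\tag{12}$$
By Minkowski's integral inequality, the induction hypothesis and (A2),
$$\big[\mathbf E_X|\xi|^2\big]_{q/2}\le\gamma^{2(t-1)}\,\mathbf E|\langle x,PX\rangle|^2f(X)^2\le\gamma^{2(t-1)}Kf(x)^2 .$$
Integrating first over $Z_{t-1}$ and using both parts of (A2), we also get
$$\mathbf E|\xi|^q\le\gamma^{q(t-1)}\,\mathbf E|\langle x,PX\rangle|^qf(X)^q\le\gamma^{q(t-1)}K^{q-1}f(x)^q .$$
By (11), the right side of (12) is at most $3C_*\varepsilon\gamma^{t-1}f(x)=\gamma^tf(x)$. ∎

No union bound over $x$ has been used. The conditional variance of the last step is described by
$$v(Z)^2=\max\Big(\big\|\mathbf E_X|\langle X,Z\rangle|^2XX^*\big\|,\ \big\|\mathbf E_X|\langle X,Z\rangle|^2X^*X\big\|\Big).$$

**Theorem 2.1.** *Let Assumption 2.1 hold and let $m\ge C_0KL$. Suppose that, for every $k\le L$, the $k$-th split satisfies*
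$$[v(Z_{k-1})]_q\le e^{2k}\gamma^{k-1}\sqrt K.\tag{13}$$
*Then exact recovery holds with probability at least $1-\delta/2$.*

*Proof.* Fix $k\le L$ and set $\xi=\langle X,Z_{k-1}\rangle X$. Proposition 2.1 and (A3) give
$$\mathbf E\|\xi\|^q\le\gamma^{q(k-1)}\,\mathbf Ef(X)^q\|X\|^q\le\gamma^{q(k-1)}K^{q-1}n^2 .$$
Conditionally on $Z_{k-1}$, the matrix $-D_k$ is a centered average of $b$ independent copies of $\xi$. We apply Lemma 2.2(b) conditionally, and use (11), (13) and $L=kq/2$:
$$[D_k]_q\le C_*\gamma^{k-1}\Big(e^{2k}\sqrt{LK/b}+L(K/b)^{1-1/q}n^{2/q}\Big)\le2C_*\varepsilon k\,e^{2k}\gamma^{k-1}\le e^{-3k}.$$
By (10) and Markov's inequality,
$$\mathbf P\big(\|\bar D_k\|>e^{-2k}\big)\le e^{-kq}=e^{-2L}.$$

Write $R=R_{\{1,\dots,m\}}$ and consider three events:

1. $\|\bar D_k\|\le e^{-2k}$ for all $k\le L$;
2. $\langle Z,RZ\rangle\ge\frac12\|Z\|_F^2$ for all $Z\in T$;
3. $m^{-1}\sum_\ell\|X_\ell\|_F^2\le n^2/\delta$.

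The first fails with probability at most $Le^{-2L}\le e^{-L}$. The third fails with probability at most $\delta/4$, by Markov's inequality and $n_1n_2\le n^2/4$.

For the second we use the matrix Chernoff bound [20]. It states that if $A_\ell$ are independent positive semidefinite operators in dimension $D$, with $\|A_\ell\|\le a$ and $\sum\mathbf EA_\ell\succeq u\,\mathrm{Id}$, then
$$\mathbf P\big(\lambda_{\min}(\textstyle\sum A_\ell)\le u/2\big)\le De^{-u/(8a)}.$$
Take $A_\ell=\langle PX_\ell,\cdot\rangle PX_\ell$ on $T$, with $a=K$ and $u=m$. The failure probability is at most $n^2e^{-m/(8K)}\le e^{-L}$. Since $e^{-L}\le\delta/16$, the three events hold together with probability at least $1-\delta/2$. We work on their intersection.

By the second event, there is $Q\in T$ with $PRQ=P\bar D_L$. It satisfies
$$\langle Q,RQ\rangle\le\|Q\|_F\|\bar D_L\|_F\le\sqrt{2\langle Q,RQ\rangle}\,\|\bar D_L\|_F,$$
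so that $\langle Q,RQ\rangle\le2ne^{-4L}$. The Cauchy–Schwarz inequality and the third event give
$$\|RQ\|_F^2\le\frac{n^2}\delta\langle Q,RQ\rangle\le\frac{2n^3e^{-4L}}\delta<\frac14 .$$
The matrix $\Lambda=\bar\Lambda+RQ$ lies in the span of the $X_\ell$. By (9),
$$P\Lambda=S,\qquad\|P^\perp\Lambda\|\le\sum_{k\ge1}e^{-2k}+\frac12<1 .$$

We finish with the duality argument of [1]. Let $H\ne0$ be orthogonal to every $X_\ell$. Then $\langle\Lambda,H\rangle=0$, and $P^\perp H\ne0$ by the second event. Choose $F=P^\perp F$ with $\|F\|\le1$ and $\langle F,H\rangle=\|P^\perp H\|_*$. Since $\|S+F\|\le1$,
$$\begin{aligned}\|M+H\|_*&\ge\operatorname{Re}\langle S+F,M+H\rangle=\|M\|_*+\operatorname{Re}\langle F-P^\perp\Lambda,H\rangle\\&\ge\|M\|_*+(1-\|P^\perp\Lambda\|)\,\|P^\perp H\|_*>\|M\|_* .\end{aligned}$$
Thus $M$ is the only solution of (3). ∎

**Remark 2.1.** The $k$-th split has blocks of size about $m/k$, so it supports moments only of order $L/k$. With such moments, a factor $n$ costs $e^{O(k)}$. This cost is incurred a bounded number of times, rather than at each step, and the decay $\gamma^k$ absorbs it. The argument needs a different split for each $k$, which Lemma 2.1 allows.

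## 3 Phase transition

We now show that $K\log n$ is the critical order of the sample size under (5). We begin with the necessary condition. It adapts the coupon collector argument of [2] so that all three inequalities in (5) hold.

**Proposition 3.1.** *Let $n_1=n_2=d\ge2$, and let $X=d\,e_ie_j^*$ with $(i,j)$ uniform. Let $r,h$ be positive integers with $rh\le d$, and put $K=3d^2/h$. If $m\le\frac1{12}K\log d$, then for every estimator $\hat M$ there is a matrix $M$ of rank $r$ satisfying (5) such that*
$$\mathbf P(\hat M=M)\le6/\sqrt d .$$

The proof is deferred to the Appendix. As $h$ varies, $K$ covers all orders between $rd$ and $d^2$.

The sufficient condition uses the following form of Jensen's inequality.

**Lemma 3.1.** *Let $G$ be a random positive semidefinite matrix with $\mathbf EG\preceq I$, and let $\zeta\ge0$ be a random variable. Then $\|\mathbf E\zeta G\|^s\le\mathbf E(\zeta^s\operatorname{tr}G)$ for every $s\ge1$.*

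*Proof.* For a unit vector $u$, the weight $u^*Gu$ is non-negative and has mean at most one. Hölder's inequality gives $(\mathbf E\zeta\,u^*Gu)^s\le\mathbf E\zeta^su^*Gu\le\mathbf E\zeta^s\operatorname{tr}G$. ∎

**Theorem 3.1.** *Let $X$ be isotropic and satisfy (5) almost surely. If*
$$m\ge C_0K\lceil\log(8n/\delta)\rceil,$$
*then exact recovery holds with probability at least $1-\delta/2$.*

*Proof.* Let $\mathcal X$ be the set of matrices satisfying (5), and take $f\equiv\sqrt{K/n}$. Conditions (A1) and (A3) follow from (5) and $\mathbf E\|X\|^2\le n_1n_2$. Condition (A2) holds because
$$|\langle x,Px'\rangle|\le\|Px\|_F\|Px'\|_F\le K,\qquad\mathbf E|\langle x,PX\rangle|^2=\|Px\|_F^2\le K .$$

To check (13), apply Lemma 3.1 conditionally on $Z_{k-1}$, with $G=XX^*/n_2$ and $s=q/2$. Together with Proposition 2.1, this gives
$$\mathbf E\big\|\mathbf E_X|\langle X,Z_{k-1}\rangle|^2XX^*\big\|^{q/2}\le n_2^{q/2}\,\mathbf E\Big(|\langle X,Z_{k-1}\rangle|^q\frac{\|X\|_F^2}{n_2}\Big)\le n_1K^{q/2}\gamma^{q(k-1)}.$$
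For $X^*X$ the same bound holds with $n_2$ in place of $n_1$. Hence $[v(Z_{k-1})]_q\le n^{1/q}\gamma^{k-1}\sqrt K$. By (11), condition (13) holds, and Theorem 2.1 applies. ∎

**Corollary 3.1 (any basis).** *Let $(W_a)$ be an orthonormal basis of $\mathbb C^{d\times d}$, and let $M$ satisfy (4). Then $m\ge2C_0\nu rdL$ independent uniformly chosen coefficients give exact recovery with probability at least $1-\delta$.*

*Proof.* Here $X=dW_a$ and $n=2d$. The first two inequalities in (5) hold with $K=2\nu rd$. It follows that $K\ge\dim T\ge d$, so $\|X\|^2\le d^2\le nK$. ∎

Proposition 3.1, with $\nu=K/(2rd)$, shows that the order $\nu rd\log d$ cannot be improved.

For non-uniform sampling, it is customary to observe each coefficient independently of the others. The next lemma, proved in the Appendix, transfers our bounds to that model.

**Lemma 3.2.** *Suppose that $m\ge4L$ independent draws from a distribution $\pi$ on a Parseval frame give exact recovery with probability at least $1-\delta/2$. Observe each coefficient $a$ independently with probability $p_a\ge\min(1,2m\pi_a)$. Then exact recovery holds with probability at least $1-\delta$.*

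**Corollary 3.2 (any matrix in any frame).** *Let $(W_a)$ be any Parseval frame and $M$ any matrix of rank $r$. Define*
$$\omega_a=\|PW_a\|_F^2+n|\langle W_a,S\rangle|^2+\|W_a\|^2/n .$$
*Then $\sum_a\omega_a\le3rn$. If the coefficients are observed independently with probabilities $p_a\ge\min(1,4C_0L\omega_a)$, exact recovery holds with probability at least $1-\delta$.*

*Proof.* By Parseval's identity, the three terms sum to $r(n-r)$, to $nr$, and to at most $n_1n_2/n$. Put $K=\sum_a\omega_a$ and $\pi_a=\omega_a/K$. Then $X=W_a/\sqrt{\pi_a}$ satisfies (5). Apply Theorem 3.1 and Lemma 3.2 with $m=\lceil C_0KL\rceil\le2C_0KL$. ∎

**Remark 3.1.** The scores $\omega_a$ depend on $M$. As in [11], the corollary describes which sampling rates are sufficient for a given matrix. It does not provide a way to learn them. The program (3) uses neither these rates nor $r$ or $K$.

## 4 Optimal completion under leverage sampling

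The sampling rates of [11] do not involve $\langle W_a,S\rangle$. In a general basis, omitting this quantity can cost a polynomial factor.

**Proposition 4.1.** *Let $d=h^2+1$ for an integer $h\ge2$, and let $M=e_1e_1^*\in\mathbb C^{d\times d}$. There is an orthonormal basis with $\max_a\|PW_a\|_F^2\le2/d$ for which $m$ uniform draws give exact recovery with probability at most $2m/d^{3/2}$.*

*Proof.* Divide the matrix units $e_ie_j^*$ into two groups. The first contains the $d$ units indexed by $(1,1)$ and by $\{2,\dots,h+1\}^2$. The second contains the other $d^2-d$ units. Apply a unitary discrete Fourier transform within each group to obtain the basis. The space $T$ is spanned by the units of the first row and column. Thus $\|PW_a\|_F^2$ equals $1/d$ in the first group and $(2d-2)/(d^2-d)=2/d$ in the second.

Let $s$ be the number of distinct sampled elements of the first group, so that $\mathbf Es\le m/d$. The orthogonal projection $B$ of $M$ on their span is feasible for (3). It has rank at most $h+1$, and $\|B\|_F^2=s/d$. Exact recovery therefore requires $1\le\|B\|_*^2\le(h+1)s/d$. By Markov's inequality, this has probability at most $(h+1)m/d^2\le2m/d^{3/2}$. ∎

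For entries, the row and column leverage scores are enough.

**Theorem 4.1.** *Let $M$ be any matrix of rank $r$. Choose $\alpha_i,\beta_j\in(0,1]$ with $\alpha_i\ge\|P_Ue_i\|^2$ and $\beta_j\ge\|P_Ve_j\|^2$, and put $N=\sum_{i,j}(\alpha_i+\beta_j)$. Draw $m\ge9C_0NL$ entries independently from the distribution $\pi_{ij}=(\alpha_i+\beta_j)/N$. Then exact recovery holds with probability at least $1-\delta/2$.*

The proof, in the Appendix, applies Theorem 2.1 with a non-constant envelope.

**Corollary 4.1.** *Let $M$ be any matrix of rank $r$, and observe its entries independently with probabilities*
$$p_{ij}\ge\min\Big\{1,\ 36C_0L\big(\|P_Ue_i\|^2+\|P_Ve_j\|^2\big)\Big\}.\tag{14}$$
*Then exact recovery holds with probability at least $1-\delta$. If equality holds in (14), the expected number of observed entries is at most $36C_0\,r(n_1+n_2)L$.*

*Proof.* For $\eta\in(0,1)$, take $\alpha_i=\max(\|P_Ue_i\|^2,\eta)$ and $\beta_j=\max(\|P_Ve_j\|^2,\eta)$. Theorem 4.1 and Lemma 3.2, with $m=\lceil9C_0NL\rceil$, give the conclusion for the probabilities
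$$p_{ij}^\eta=\max\big(p_{ij},\ \min\{1,36C_0L(\alpha_i+\beta_j)\}\big).$$
The probability of exact recovery is a polynomial in the sampling probabilities, and $p_{ij}^\eta\to p_{ij}$ as $\eta\to0$. This proves the first claim. The second follows from $\operatorname{tr}P_U=\operatorname{tr}P_V=r$. ∎

This answers the question recalled in Section 1.2, and the order is optimal. Indeed, take $rh=d$ with $h\ge2$ in Proposition 3.1. All the matrices in its proof admit $\alpha_i=\beta_j=2r/d$. The distribution $\pi$ is then uniform, and no estimator succeeds on all of them with $m\le\frac14rd\log d$.

## 5 Generalization to anisotropic distributions

We now drop (2). Define $\Gamma Z=\mathbf E\langle X,Z\rangle X$. Rescaling $X$ does not change (3), so we assume that
$$\kappa^{-1}\mathrm{Id}\preceq\Gamma\preceq\mathrm{Id}$$
for some $\kappa\ge1$. This covers uniform sampling from a non-orthogonal basis whose Gram matrix has condition number $\kappa$. As in [9, 21], we use the dual elements $\tilde x=\Gamma^{-1}x$.

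**Theorem 5.1.** *Assume that, almost surely,*
$$\kappa\|PX\|_F^2\le K,\qquad\|P\tilde X\|_F^2\le K,\qquad n|\langle\tilde X,S\rangle|^2\le K,\qquad\|X\|^2\le nK .$$
*If $m\ge C_0K\lceil\log(8\kappa n/\delta)\rceil$, then exact recovery holds with probability at least $1-\delta$.*

*Proof.* Put $\delta'=\delta/\kappa$ and $L=\lceil\log(8n/\delta')\rceil$. We still have $K\ge\kappa\mathbf E\|PX\|_F^2\ge1$. In (6), replace $R_B$ by the operator
$$Z\mapsto|B|^{-1}\sum_{\ell\in B}\langle\tilde X_\ell,Z\rangle X_\ell .$$
It has mean $\mathrm{Id}$, takes values in the span of the sample, and is an average of one-point operators. Hence Lemma 2.1 remains valid.

Take $f\equiv\sqrt{K/n}$. For $x,x'$ satisfying the four assumed inequalities,
$$|\langle\tilde x,S\rangle|\le f,\qquad|\langle\tilde x,Px'\rangle|\le K,\qquad\mathbf E|\langle\tilde x,PX\rangle|^2=\langle P\tilde x,\Gamma P\tilde x\rangle\le K .$$
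The induction in Proposition 2.1, with $\xi=\langle\tilde x,PX\rangle\langle\tilde X,Z_{t-1}\rangle$, therefore gives $[\langle\tilde x,Z_t\rangle]_q\le\gamma^tf$.

The inequality $\Gamma\preceq\mathrm{Id}$ implies $\mathbf EXX^*\preceq n_2I$, $\mathbf EX^*X\preceq n_1I$ and $\mathbf E\|X\|_F^2\le n_1n_2$. So (A3) holds. Lemma 3.1 gives (13) as in Theorem 3.1, with $\langle\tilde X,Z\rangle$ in the definition of $v$. Consequently, the first and third events in the proof of Theorem 2.1, with $\delta'$ in place of $\delta$, satisfy the same probability bounds.

For the final correction, keep the original operator $R=m^{-1}\sum_\ell\langle X_\ell,\cdot\rangle X_\ell$. The Chernoff bound with $a=K/\kappa$ and $u=m/\kappa$ gives $\langle Z,RZ\rangle\ge\|Z\|_F^2/(2\kappa)$ on $T$, with the same failure probability as before. The solution $Q\in T$ of $PRQ=P\bar D_L$ then satisfies
$$\|RQ\|_F^2\le2\kappa n^3e^{-4L}/\delta'<1/4 .$$
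The duality argument applies to $\bar\Lambda+RQ$ without change. ∎

## 6 Conclusion

We have shown that one logarithmic factor is enough for exact recovery by nuclear norm minimization in any orthonormal basis, and for the completion of any low-rank matrix under leverage sampling. In both settings the sample size matches the worst-case lower bound up to an absolute constant. The same argument covers non-uniform sampling from Parseval frames and anisotropic measurements. Our guarantees concern a fixed matrix observed without noise, and we have not tried to optimize the constants.

## Appendix

**Proof of Proposition 3.1.** Choose disjoint sets $J_1,\dots,J_r\subset\{1,\dots,d\}$ of size $h$. Let $V_0\in\mathbb R^{d\times r}$ have columns $h^{-1/2}\mathbf 1_{J_c}$, and let $F$ consist of $r$ columns of the unitary Fourier matrix of order $d$. For $\theta\in\{-1,1\}^{d\times r}$ and $\eta>0$, put
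$$M_\theta=(F+\eta\theta)V_0^* .$$
For small $\eta$, all these matrices have rank $r$ and satisfy $\|P_Ve_j\|^2\le1/h$. As $\eta\to0$, we have $\|P_Ue_i\|^2\to r/d\le1/h$ and $S\to FV_0^*$. The entries of $FV_0^*$ have modulus at most $(dh)^{-1/2}$. Thus both $\|PX\|_F^2$ and $n|\langle X,S\rangle|^2$ are at most $2d^2/h+o(1)$, while $\|X\|^2/n=d/2\le K$. Fix $\eta$ so small that (5) holds for every $\theta$.

Give $\theta$ the uniform prior. A draw reveals $\theta_{ic}$ if it falls in $\{i\}\times J_c$, which has probability $p=h/d^2=3/K\le1/2$. Let $N_0$ be the number of signs that are never revealed. Given the data, these signs are independent and uniform. Hence the average success probability of any estimator is at most $\mathbf E2^{-N_0}$.

The mean of $N_0$ is
$$u=dr(1-p)^m\ge dr\,e^{-6m/K}\ge\sqrt d .$$
Since $(1-2p)^m\le(1-p)^{2m}$, the indicators that make up $N_0$ are negatively correlated, and $\operatorname{Var}N_0\le u$. Chebyshev's inequality gives $\mathbf E2^{-N_0}\le4/u+2^{-u/2}\le6/u$. ∎

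**Proof of Lemma 3.2.** Make a Poisson number of draws from $\pi$, with mean $2m$. This number is smaller than $m$ with probability at most $e^{-m/4}\le\delta/2$. The indices appear independently, index $a$ with probability $1-e^{-2m\pi_a}\le p_a$. The resulting set can therefore be coupled to lie inside the observed set. Adding observations preserves exact recovery, which proves the lemma. ∎

**Proof of Theorem 4.1.** Put $s_{ij}=\alpha_i+\beta_j$. The isotropic matrix $X$ equals $x_{ij}=\sqrt{N/s_{ij}}\,e_ie_j^*$ with probability $s_{ij}/N$. We take
$$K=9N,\qquad f(x_{ij})=\sqrt{N\alpha_i\beta_j/s_{ij}} .$$
Note that $N\le2n_1n_2\le n^2/2$. Since $P_U$ is an orthogonal projection,
$$|(P_U)_{ii'}|^2\le\alpha_i\alpha_{i'},\qquad\sum_{i'}|(P_U)_{ii'}|^2\le\alpha_i.\tag{15}$$
The same inequalities hold for $P_V$ and $\beta$.

*Step 1: Assumption 2.1.* We have $\|P(e_ie_j^*)\|_F^2\le s_{ij}$ and $|S_{ij}|^2\le\alpha_i\beta_j$, which gives (A1). Also,
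$$f(x_{ij})\|x_{ij}\|=N\sqrt{\alpha_i\beta_j}/s_{ij}\le N/2 .$$
Since $N^2/4\le Kn^2$, this gives (A3).

For (A2), fix $(i,j)$. The $(i,j)$ entry of $P(e_{i'}e_{j'}^*)$ is
$$c_{i'j'}=(P_U)_{ii'}\mathbf 1\{j'=j\}+\mathbf 1\{i'=i\}(P_V)_{j'j}-(P_U)_{ii'}(P_V)_{j'j}.$$
By the first inequality in (15),
$$\frac{|\langle x_{ij},Px_{i'j'}\rangle|\,f(x_{i'j'})}{f(x_{ij})}=\frac{N|c_{i'j'}|}{s_{i'j'}}\sqrt{\frac{\alpha_{i'}\beta_{j'}}{\alpha_i\beta_j}}\le N\,\frac{\alpha_{i'}+\beta_{j'}+\alpha_{i'}\beta_{j'}}{s_{i'j'}}\le2N .$$
The second moment of this ratio, when $(i',j')$ is drawn from $\pi$, equals
$$\frac N{\alpha_i\beta_j}\sum_{i',j'}|c_{i'j'}|^2\,\frac{\alpha_{i'}\beta_{j'}}{s_{i'j'}} .$$
Bound $|c_{i'j'}|^2$ by three times the sum of the squared moduli of its three terms. In the three resulting sums, bound the last fraction by $\beta_{j'}$, by $\alpha_{i'}$ and by $1$, respectively. By the second inequality in (15), each sum is then at most $\alpha_i\beta_j$. The second moment is thus at most $9N$, and (A2) holds.

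*Step 2: rows and columns of the pilot residual.* Fix $k\le L$ and consider the $k$-th split. Define
$$\Phi_iZ=e_i^*Z/\sqrt{\alpha_i},\qquad\rho_t=\max_i[\Phi_iZ_t]_q .$$
We claim that
$$\rho_t\le e^k\gamma^t,\qquad0\le t\le k.\tag{16}$$
This holds for $t=0$, since $\|e_i^*S\|^2=\|P_Ue_i\|^2\le\alpha_i$.

The $i$-th row of $P(e_{i'}e_{j'}^*)$ is the sum of the two orthogonal vectors
$$(P_U)_{ii'}\,e_{j'}^*(I-P_V)\qquad\text{and}\qquad\mathbf 1\{i'=i\}\,e_{j'}^*P_V .$$
Set $g_{ii'}=|(P_U)_{ii'}|^2/\alpha_i+\mathbf 1\{i'=i\}$. Then $\sum_{i'}g_{ii'}\le2$ by (15), and
$$\|\Phi_iPx_{i'j'}\|^2\le\frac{N\big(|(P_U)_{ii'}|^2+\mathbf 1\{i'=i\}\beta_{j'}\big)}{\alpha_i\,s_{i'j'}}\le\frac{Ng_{ii'}}{\alpha_{i'}}.\tag{17}$$

Conditionally on $Z_{t-1}$, the vector $-\Phi_iZ_t$ is a centered average of $b$ independent copies of $\xi=\langle X,Z_{t-1}\rangle\Phi_iPX$. So $[\Phi_iZ_t]_q$ is bounded by the right side of (12) with this $\xi$. From (17),
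$$\mathbf E_X\|\xi\|^2=\sum_{i',j'}|(Z_{t-1})_{i'j'}|^2\,\|\Phi_iPx_{i'j'}\|^2\le N\sum_{i'}g_{ii'}\|\Phi_{i'}Z_{t-1}\|^2 .$$
Minkowski's inequality then gives $[\mathbf E_X\|\xi\|^2]_{q/2}\le K\rho_{t-1}^2$.

Next, $f(x_{i'j'})^2\le N\alpha_{i'}$, so (17) implies $f(X)\|\Phi_iPX\|\le\sqrt2N\le K$. Proposition 2.1 yields $[\xi]_q\le K\gamma^{t-1}$. Moreover, $K\le9n^2/2\le e^{2L}$, so that $K^{1/q}\le e^k$. Using (11), we obtain
$$\rho_t\le C_*\Big(\sqrt{qK/b}\,\rho_{t-1}+q(K/b)^{1-1/q}K^{1/q}\gamma^{t-1}\Big)\le C_*\varepsilon\big(\rho_{t-1}+2e^k\gamma^{t-1}\big).$$
Since $3C_*\varepsilon=\gamma$, the claim (16) follows by induction. Passing to adjoints gives the same bound for the normalized columns $\Psi_jZ_t=Z_te_j/\sqrt{\beta_j}$.

*Step 3: the variance condition.* The matrix $\mathbf E_X|\langle X,Z\rangle|^2XX^*$ is diagonal, and its $i$-th diagonal entry is
$$N\sum_j|Z_{ij}|^2/s_{ij}\le N\|\Phi_iZ\|^2 .$$
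The analogous statement holds for $X^*X$ and the columns. Therefore
$$v(Z)^q\le N^{q/2}\Big(\sum_i\|\Phi_iZ\|^q+\sum_j\|\Psi_jZ\|^q\Big).$$
By (16) and (11),
$$[v(Z_{k-1})]_q\le n^{1/q}e^k\gamma^{k-1}\sqrt N\le e^{2k}\gamma^{k-1}\sqrt K .$$
This is (13), and Theorem 2.1 completes the proof. ∎
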